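\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}
\newcommand{\Np}{\overline{N}{}^{+}}
\newcommand{\Nm}{\overline{N}{}^{-}}

\begin{document}
\title{A short proof of the Hajnal--Szemer\'edi theorem for tournament packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A perfect $T$-packing in a digraph is a partition of its vertices into copies of $T$. Treglown extended the Hajnal--Szemer\'edi theorem to digraphs as follows: if $T$ is a tournament on $r$ vertices and $n$ is a large multiple of $r$, then every digraph of order $n$ whose in- and outdegrees are all at least $(1-1/r)n$ has a perfect $T$-packing. We give a short proof of this theorem.

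The original argument rests on two theorems of Keevash and Mycroft and on the Directed Graph Removal lemma. Ours needs only Hall's theorem and a Chernoff bound. Its main step removes copies of $T$ one at a time, using a potential function to preserve the relative degrees of what remains.
\end{abstract}
\maketitle
\begin{center}MSC2020: 05C35, 05C20, 05C70.\end{center}

\section{Introduction}
\subsection{Perfect packings in graphs}
Let $H$ and $G$ be graphs or digraphs. A family of vertex-disjoint copies of $H$ in $G$ is an \emph{$H$-packing}, and it is \emph{perfect} if no vertex of $G$ is left uncovered. The following theorem is the model for most degree conditions that force such a packing.

\begin{thm}[Hajnal and Szemer\'edi~\cite{hs}]\label{hs}
If $r$ divides $n$, then every graph of order $n$ and minimum degree at least $(1-1/r)n$ has a perfect $K_r$-packing.
\end{thm}

Shorter proofs were found by Kierstead and Kostochka~\cite{kk} and, very recently, by DeBiasio~\cite{deb}.

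\subsection{Packing tournaments in digraphs}
Our digraphs have no loops, and two vertices span at most one edge in each direction. We write $\delta^0(G)$ for the \emph{minimum semidegree} of $G$, the least of all its in- and outdegrees. We write $T_r$ for the transitive tournament on $r$ vertices and $C_3$ for the cyclic triangle. The purpose of this paper is to give a simple proof of the following result.

\begin{thm}[Treglown~\cite{tre}]\label{main}
For each integer $r\ge 3$ there is an $n_0$ with the following property. Let $T$ be a tournament on $r$ vertices, and let $n\ge n_0$ be a multiple of $r$. Then every digraph $G$ of order $n$ with
$$\delta^0(G)\ge (1-1/r)n$$
has a perfect $T$-packing.
\end{thm}

An independent set of size $n/r+1$ shows that the bound is sharp. The case $T=C_3$ had been conjectured, for all $n$, by Czygrinow, Kierstead and Molla~\cite{ckm}.

The proof in~\cite{tre} uses three substantial tools: the theorem of Keevash and Mycroft on almost perfect matchings in complexes~\cite{km1}, their multipartite version of Theorem~\ref{hs}~\cite{km2}, and the Directed Graph Removal lemma~\cite{as}. It also needs four connection lemmas and a long analysis of the extremal case.

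Parts of Theorem~\ref{main} have other proofs. For $T=T_r$ it holds for all $n$, by a theorem of Czygrinow, DeBiasio, Kierstead and Molla~\cite{cdkm}. Chang, DeBiasio, Kierstead, Wei and Yan~\cite{cdkwy} recently gave a very short reduction of this case to Theorem~\ref{hs}; it uses feedback arc sets and is specific to transitive tournaments. For $r\ge4$ and large $n$, Czygrinow, DeBiasio, Molla and Treglown~\cite{cdmt} showed by a long absorbing and stability argument that total degree $2(1-1/r)n-1$ suffices. That stronger statement is false for $C_3$, by an example of Wang~\cite{wang}.

Our proof covers every tournament and uses none of these results, nor Theorem~\ref{hs}. The only theorems we quote are Hall's theorem and a Chernoff bound.

\section{Overview of the proof and organisation of the paper}
\subsection{Outline of the proof}
We keep the division in~\cite{tre} into an extremal case, where some set of $n/r$ vertices is almost independent, and a non-extremal case. The savings come from the following four arguments.

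\smallskip\noindent{\bf Almost perfect packings.}
In the non-extremal case, however the vertices are weighted, some copy of $T$ is at least as heavy as the average $r$-set. We take the weights from an exponential potential which measures how far the uncovered set is from being a representative sample of $G$. Deleting a heavy copy barely increases the potential. So the uncovered set inherits the hypotheses, and we can continue until fewer than $\sqrt n$ vertices remain. This replaces the use of~\cite{km1} and of the Removal lemma.

\smallskip\noindent{\bf Connecting.}
The remaining vertices are absorbed. The connecting structures needed for this come from one double count for transitive triangles, which deals with all $r\ge4$ at once. The case $T=T_3$ is immediate.

\smallskip\noindent{\bf The extremal case.}
Every vertex either behaves like a member of one class of the extremal partition, or can stand in for a member of any class. Leaving the vertices of the second kind unassigned lets us balance the classes in one step. Hall's theorem then completes the packing.

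\smallskip\noindent{\bf Cyclic triangles.}
If two vertices cannot be connected, then there are pairs of large sets with almost no edges from the first to the second. Two such pairs almost coincide or are almost disjoint, and this forces the one exceptional configuration.

\subsection{Borrowed ideas}
The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs}, and Lemma~\ref{absorb} is the standard form of it given by Lo and Markstr\"om~\cite{lm}. Sorting the vertices by weight and embedding greedily is a known way to obtain perfect fractional packings by duality; see~\cite{km1,lm2}. The potential is a pessimistic estimator in the sense of Raghavan~\cite{rag}, used as in Young's oblivious rounding~\cite{young}. Proposition~\ref{turan}, Proposition~\ref{match} and the divisibility corrections in Sections~\ref{parity} and~\ref{mod3} follow arguments in~\cite{tre}. So does the successive removal of almost independent sets, which goes back to Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{kss}. All of these are proved below in the form we need.

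\subsection{Organisation of the paper}
Section~\ref{prelim} fixes notation, and Section~\ref{derive} reduces Theorem~\ref{main} to three statements. The first is proved in Sections~\ref{secturan}--\ref{secabs}, the second in Section~\ref{secex} and the third in Section~\ref{secC3}.

\section{Notation and preliminaries}\label{prelim}
\subsection{Definitions and notation}
We write $|G|$ for the order of a digraph $G$, and $N^+(v)$ and $N^-(v)$ for the out- and inneighbourhood of $v$. For possibly overlapping sets $A$ and $B$, let $e(A,B)$ be the number of edges from $A$ to $B$, and put $e(A):=e(A,A)$. Vertices $u$ and $v$ are \emph{joined} if both $uv$ and $vu$ are edges. A \emph{non-edge} is an ordered pair $(u,v)$, possibly with $u=v$, such that $uv$ is not an edge. Put
$$\Np(v):=V(G)\setminus N^+(v),\qquad \Nm(v):=V(G)\setminus N^-(v).$$
Both sets contain $v$. Given an integer $k$, we call $G$ \emph{$k$-dense} if all these sets have size at most $k$. This property passes to induced subdigraphs. When $n=rk$, it is exactly the degree condition of Theorem~\ref{main}.

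Suppose that part of a tournament has been embedded in $G$. A \emph{candidate} for a further vertex is a vertex of $G$ that has the required edges to and from the images chosen so far. Each image $v$ excludes just one of $\Np(v)$ and $\Nm(v)$, which gives the following.

\begin{fact}\label{greedy}
Once $i$ vertices of a tournament have been embedded in a $k$-dense digraph, all but at most $ik$ vertices are candidates for the next one. No candidate has been used already.
\end{fact}

The Chernoff bound we use says that a binomial random variable of mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$.

\subsection{Asymptotic conventions}
From now on, \emph{$G$ denotes an infinite sequence of $k$-dense digraphs with $k\to\infty$ and $|G|=O(k)$}. We suppress the index. Vertices, sets and weights vary along the sequence, while tournaments are fixed. Conclusions are asserted for all but finitely many terms. We use three routine principles without comment.
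\begin{itemize}
\item A conclusion holds if every subsequence has a further subsequence on which it holds. So we pass to subsequences freely, and may assume that a given non-negative quantity is either $o(k^j)$ or $\Omega(k^j)$.
\item An estimate proved for every choice of vertices or sets holds uniformly, since we may make the worst choice in each term.
\item If non-negative numbers $f(v)$ have sum $o(k^{j+1})$, then by Markov's inequality $f(v)=o(k^j)$ uniformly for \emph{almost all} $v$, meaning all but $o(k)$ of them.
\end{itemize}

A set $A$ is \emph{sparse} if $|A|\ge(1-o(1))k$ and $e(A)=o(k^2)$. We call $G$ \emph{non-extremal} if no subsequence contains a sparse set. Equivalently, there is a constant $\gamma>0$ such that
\begin{equation}\label{nonex}
e(A)>\gamma k^2\quad\text{whenever}\quad |A|\ge(1-\gamma)k.
\end{equation}

\subsection{Two consequences of Hall's theorem}
\begin{prop}\label{hall}
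Let $T$ be a tournament on $r$ vertices and $H$ a subtournament on $r-s$ vertices. Let $V_0,\dots,V_s$ partition the vertices of a digraph. Suppose that $V_0$ is covered exactly by $m$ disjoint copies of $H$, that $|V_1|=\dots=|V_s|=m$, and that each vertex is joined to all but at most $m/(2r)$ of the vertices outside its class. Then the digraph has a perfect $T$-packing.
\end{prop}
\begin{proof}
We enlarge the $m$ copies using $V_1,\dots,V_s$ in turn. Match a current copy to a vertex of $V_i$ only if that vertex is joined to the whole copy. This defines a bipartite graph with classes of size $m$ and minimum degree at least $m/2$. By Hall's theorem it has a perfect matching.
\end{proof}

\begin{prop}\label{clique}
Let $H$ be a tournament on $p\ge2$ vertices. Suppose that $|X|=(1+o(1))k$ is divisible by $p$, that $G[X]$ has $o(k^2)$ non-edges, and that each vertex of $X$ lies in $\Omega(k^{p-1})$ copies of $H$ in $G[X]$. Then $G[X]$ has a perfect $H$-packing.
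\end{prop}
\begin{proof}
Almost all vertices of $X$ are joined to almost all of $X$. Cover the others greedily by $o(k)$ disjoint copies of $H$. Split the rest of $X$ into $p$ equal classes and apply Proposition~\ref{hall} with $s=p-1$.
\end{proof}

\section{Deriving Theorem~\ref{main} from the auxiliary results}\label{derive}
The first result has some slack in the order of $G$, which allows us to use it again in the extremal case.

\begin{thm}\label{core}
Let $H\ne C_3$ be a tournament on $q\ge3$ vertices. If $G$ is non-extremal and $|G|=(q+o(1))k$ is divisible by $q$, then $G$ has a perfect $H$-packing.
\end{thm}

\begin{lemma}\label{ext}
Let $T$ be a tournament on $r\ge3$ vertices. If $|G|=rk$ and $G$ contains a sparse set, then $G$ has a perfect $T$-packing.
\end{lemma}

\begin{lemma}\label{cyc}
If $G$ is non-extremal and $|G|=3k$, then $G$ has a perfect $C_3$-packing.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
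If the theorem fails for $r$, then some tournament $T$ on $r$ vertices has a sequence $G$ of $k$-dense counterexamples with $|G|=rk\to\infty$. By Lemma~\ref{ext}, no subsequence contains a sparse set. So $G$ is non-extremal, and this contradicts Theorem~\ref{core} or Lemma~\ref{cyc}.
\end{proof}

\section{Tur\'an-type results}\label{secturan}
In a non-extremal digraph we can do slightly better than Fact~\ref{greedy}.

\begin{prop}\label{turan}
Let $G$ be non-extremal and $p\ge2$. If $|W|\ge(p-1-o(1))k$, then $G[W]$ contains every tournament on $p$ vertices.
\end{prop}
\begin{proof}
Embed all but two vertices of the tournament in $W$ greedily. Let $A$ and $B$ be the sets of candidates in $W$ for the tail and the head of the remaining edge. Both have size at least $(1-o(1))k$, and we are done unless $e(A,B)=0$. In that case $A\cap B$ is independent, so $|A\setminus B|=\Omega(k)$ by~\eqref{nonex}. Each $a\in A$ has $B\subseteq\Np(a)$, and hence $|\Np(a)\setminus B|=o(k)$. Thus $G[A\setminus B]$ has $o(k^2)$ non-edges, and so contains $p$ pairwise joined vertices.
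\end{proof}

\begin{prop}\label{triangle}
Let $G$ be non-extremal, and let $W_1,W_2,W_3$ be sets of size at least $(2-o(1))k$. Then there are $\Omega(k^3)$ triples $(u,v,w)\in W_1\times W_2\times W_3$ such that $uv$, $uw$ and $vw$ are edges.
\end{prop}
\begin{proof}
Suppose that there are $o(k^3)$ such triples. For $u\in W_1$ and $i=2,3$ put $d_i(u):=|N^+(u)\cap W_i|$, so that $d_i(u)\ge(1-o(1))k$. The number of triples starting with $u$ is at least $d_2(u)(d_3(u)-k)$, and also at least $d_3(u)(d_2(u)-k)$. Hence almost all $u\in W_1$ have $d_2(u),d_3(u)\le(1+o(1))k$.

For such a $u$, each of $W_2$ and $W_3$ contains at least $(1-o(1))k$ vertices of $\Np(u)$. Since $|\Np(u)|\le k$, so does $W:=W_2\cap W_3$. Thus at least $(2-o(1))k^2$ non-edges end in $W$. At most $k$ end at any one vertex, so $|W|\ge(2-o(1))k$. Now every $u\in W_1$ has at least $(1-o(1))k$ outneighbours in $W$, and these span $\Omega(k^2)$ edges by~\eqref{nonex}. This gives $\Omega(k^3)$ triples, a contradiction.
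\end{proof}

\section{Almost perfect tournament packings}\label{secalmost}
Throughout this section and the next, $H$ is a tournament on $q\ge3$ vertices (possibly $C_3$), $G$ is non-extremal, and $n:=|G|=(q+o(1))k$. Write $V:=V(G)$.

\subsection{A copy of at most average weight}
\begin{lemma}\label{weight}
For every $w:V\to\mathbb R$, some copy of $H$ in $G$ has total weight at most $\frac qn\sum_{v\in V}w(v)$.
\end{lemma}
\begin{proof}
List the vertices as $v_1,\dots,v_n$ in non-decreasing order of weight. Put $a_i:=w(v_{ik+1})$ for $0\le i<q$, and $a:=a_0+\dots+a_{q-1}$. By Fact~\ref{greedy}, any embedding of $i$ vertices of $H$ can be extended by a vertex of weight at most $a_i$. In particular, some copy of $H$ has weight at most $a$.

Adding a constant to $w$, we may assume that $a_0=0$. If $a_{q-1}=0$ we are done, so rescale to make $a_{q-1}=1$. Bounding $w(v_\ell)$ below by $a_i$, for the largest $i<q$ with $ik<\ell$, gives
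\begin{equation}\label{average}
\frac qn\sum_{v\in V}w(v)\ge a-o(1).
\end{equation}
Let $j\ge1$ be least such that $a_j=\Omega(1)$, so that $a_{j-1}=o(1)$. Let $W$ be the set of vertices of weight at most $a_j/(2q)$.

Suppose that $|W|\le(j-\Omega(1))k$. Then $\Omega(k)$ of the vertices $v_{(j-1)k+1},\dots,v_{jk}$ have weight $a_{j-1}+\Omega(1)$. So the right side of~\eqref{average} improves to $a+\Omega(1)$, and the copy found above is light enough.

Otherwise $|W|\ge(j-o(1))k$. By Proposition~\ref{turan} we can embed $j+1$ vertices of $H$ in $W$, with total weight at most $a_j/2$. This extends to a copy of $H$ of weight at most
$$a_j/2+a_{j+1}+\dots+a_{q-1}\le a-\Omega(1),$$
which suffices by~\eqref{average}.
\end{proof}

\subsection{Removing one copy at a time}
\begin{lemma}\label{almost}
$G$ has an $H$-packing that leaves fewer than $\sqrt n$ vertices uncovered.
\end{lemma}
\begin{proof}
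We first encode~\eqref{nonex} by the sizes of a few sets. For $x\in V$ put
$$S_x:=\{y\in\Np(x):|\Np(x)\cap\Np(y)|\ge(1-\gamma)k\}.$$
Each vertex of $S_x$ has at most $\gamma k$ outneighbours in $\Np(x)$. So $e(S_x)\le\gamma k^2$, and~\eqref{nonex} gives
\begin{equation}\label{Sx}
|S_x|<(1-\gamma)k.
\end{equation}
Let $\mathcal S$ consist of the $O(n^2)$ sets $\Np(x)$, $\Nm(x)$, $\Np(x)\cap\Np(y)$ and $S_x$, where $x,y\in V$. Put $\lambda:=n^{1/4}$, and for non-empty $R\subseteq V$ define
$$\phi_S(R):=\exp\left(\lambda\left(\frac{|S\cap R|}{|R|}-\frac{|S|}{n}\right)\right),\qquad \Phi(R):=\sum_{S\in\mathcal S}\phi_S(R).$$
Call $R$ \emph{good} if $|R|\ge\sqrt n$ and $\Phi(R)\le n^3$.

Let $R$ be good, and write $m:=|R|$. We check that Lemma~\ref{weight} applies to $G[R]$. We have
\begin{equation}\label{sample}
\frac{|S\cap R|}{m}\le\frac{|S|}{n}+\frac{3\log n}{\lambda}=\frac{|S|}{n}+o(1)\qquad\text{for all }S\in\mathcal S.
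\end{equation}
So $G[R]$ is $k'$-dense for some $k'=(1+o(1))m/q$. Suppose that it has a sparse set $A$ with respect to $k'$. After discarding $o(k')$ vertices, each vertex of $A$ has $o(k')$ outneighbours in $A$. Fix $x\in A$. For every $y\in A$, the set $\Np(x)\cap\Np(y)$ contains at least $(1-o(1))k'$ vertices of $R$, so by~\eqref{sample} it has size at least $(1-o(1))k$. Hence $A\cap\Np(x)\subseteq S_x$. Applying~\eqref{sample} again gives $|S_x|\ge(1-o(1))k$, contrary to~\eqref{Sx}. So $G[R]$ is non-extremal with respect to $k'$.

Apply Lemma~\ref{weight} to $G[R]$ with $w(v):=-\sum_{S\ni v}\phi_S(R)$. It gives a copy of $H$ whose vertex set $K\subseteq R$ satisfies
$$\sum_{S\in\mathcal S}\phi_S(R)z_S\le0,\qquad\text{where}\qquad z_S:=\frac{q|S\cap R|/m-|S\cap K|}{m-q}.$$
The number $z_S$ is exactly the change in $|S\cap R|/|R|$ when $K$ is deleted from $R$. Moreover $|\lambda z_S|\le\lambda q/(m-q)\le1$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
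\begin{equation}\label{step}
\Phi(R\setminus K)=\sum_{S\in\mathcal S}\phi_S(R)e^{\lambda z_S}\le\left(1+\frac{\lambda^2q^2}{(m-q)^2}\right)\Phi(R).
\end{equation}

Start with $R=V$, where $\Phi(V)=O(n^2)$, and delete such copies for as long as $R$ is good. As $\sum_{m\ge\sqrt n}(m-q)^{-2}=O(\lambda^{-2})$, the factors in~\eqref{step} have bounded product. So $\Phi(R)=O(n^2)$ throughout, and the process stops only when $|R|<\sqrt n$.
\end{proof}

\section{The connection lemma and the proof of Theorem~\ref{core}}\label{secabs}
A \emph{$t$-connector} for distinct vertices $x$ and $y$ is a list $X$ of $t$ other distinct vertices such that $G[X\cup\{x\}]$ and $G[X\cup\{y\}]$ both have perfect $H$-packings. Theorem~\ref{core} is the combination of the next two lemmas.

\begin{lemma}\label{connect}
If $H\ne C_3$, then any two vertices $x,y$ have $\Omega(k^{q-1})$ $(q-1)$-connectors.
\end{lemma}
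\begin{proof}
If $H=T_3$, use the edges inside $N^+(x)\cap N^+(y)$. This set has size at least $(1-o(1))k$, so there are $\Omega(k^2)$ of them by~\eqref{nonex}.

If $q\ge4$, then some vertex of $H$ has outdegree at least two, so $H$ contains a transitive triangle. Map a vertex outside this triangle to both $x$ and $y$; together they exclude at most $2k$ candidates at each later step. Embed the other $q-4$ vertices outside the triangle greedily, in $\Omega(k^{q-4})$ ways. Each vertex of the triangle now has at least $n-(q-2)k=(2+o(1))k$ candidates. Proposition~\ref{triangle} gives $\Omega(k^3)$ ways to finish.
\end{proof}

\begin{lemma}\label{absorb}
Let $t$ be fixed. If $q$ divides $n$ and any two vertices have $\Omega(k^t)$ $t$-connectors, then $G$ has a perfect $H$-packing.
\end{lemma}
\begin{proof}
Put $\ell:=q(t+1)$. An \emph{absorber} for a set $Q=\{x_1,\dots,x_q\}$ is a list $A$ of $\ell$ distinct vertices outside $Q$, made up of a copy of $H$ on vertices $y_1,\dots,y_q$ followed by a $t$-connector $X_i$ for each pair $x_i,y_i$. The sets $X_i\cup\{y_i\}$ show that $G[A]$ has a perfect $H$-packing. The sets $X_i\cup\{x_i\}$ and $\{y_1,\dots,y_q\}$ show that $G[A\cup Q]$ has one too. By Fact~\ref{greedy} there are $\Omega(n^q)$ copies of $H$, so every $Q$ has $\Omega(n^\ell)$ absorbers.

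Choose $N:=\lceil n^{2/3}\rceil$ lists from $V^\ell$ independently and uniformly. By the Chernoff bound, with probability $1-o(1)$ every $q$-set has $\Omega(N)$ absorbers among them. The expected number of intersecting pairs of lists is $O(N^2/n)=o(N)$. Fix an outcome in which every $q$-set has $\Omega(N)$ absorbers and only $o(N)$ pairs intersect. Discard each list that meets another or is not an absorber for any set, and let $M$ be the union of the remaining lists.

As $|M|=o(k)$, Lemma~\ref{almost} gives an $H$-packing in $G[V\setminus M]$ that misses fewer than $\sqrt n=o(N)$ of its vertices. The number missed is divisible by $q$. Split these vertices into $q$-sets and give each set its own absorber in $M$. The unused absorbers have perfect $H$-packings by themselves.
\end{proof}

\section{Proof of Lemma~\ref{ext}}\label{secex}
\subsection{Matchings}
We say that a set \emph{splits} if it has a partition $X,Y$ with $|X|,|Y|=(1+o(1))k$ and $e(X,Y)+e(Y,X)=o(k^2)$.

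\begin{prop}\label{match}
Let $W\subseteq V(G)$.
\begin{itemize}
\item[(i)] If $|W|=k+c$ with $0<c\le k$, then $G[W]$ contains $c$ disjoint edges.
\item[(ii)] If $|W|=(2+o(1))k$ is even, and $G[W]$ is non-extremal and has no perfect matching, then $W$ splits.
\end{itemize}
\end{prop}
\begin{proof}
Ignore directions, and take a maximum matching $M$ in $G[W]$. We may assume that it misses two vertices $x$ and $y$, since $|W|\ge2c$ in~(i). All their neighbours in $W$ are covered by $M$. Let $X$ and $Y$ be the sets of $M$-partners of the neighbours of $x$ and of $y$ respectively. Then $|X|,|Y|\ge|W|-k$. No edge has one end in $X$ and the other in $Y$, as it would give an augmenting path from $x$ to $y$.

In particular, each edge of $M$ contributes at most two to $|X|+|Y|$. So $|M|\ge|W|-k$, which proves~(i). In~(ii), if $z\in X\cap Y$ then $X\cup Y\subseteq\Np(z)$. This would make $X\cap Y$ an independent set of size $(1-o(1))k$. Hence $X$ and $Y$ are disjoint, and $W$ splits.
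\end{proof}

\subsection{The partition}
Let $G$ and $T$ be as in Lemma~\ref{ext}. Choose $s\le r-1$ as large as possible such that, on some subsequence, $G$ has disjoint sparse sets $U_1,\dots,U_s$ of size exactly $k$. Then $s\ge1$. Let $U_0$ be the set of remaining vertices. Put $q_0=q:=r-s$ and $q_1=\dots=q_s:=1$, so that $|U_i|=q_ik$ for all $i$. If $q\ge2$, then $G[U_0]$ is non-extremal by the choice of $s$.

For $i\ge1$, at most $k^2$ non-edges start in $U_i$, at most $k^2$ end there, and $(1-o(1))k^2$ lie inside it. So only $o(k^2)$ non-edges run between different sets $U_0,\dots,U_s$. Thus almost all vertices are \emph{typical}, meaning that they are joined to almost all vertices outside their own set $U_i$.

Put $\beta:=1/(5r)$. Say that a vertex $v$ \emph{fits} $U_i$ if
$$|\Np(v)\setminus U_i|\le\beta k\quad\text{and}\quad|\Nm(v)\setminus U_i|\le\beta k.$$
Call $v$ \emph{free} if it fits none of $U_0,\dots,U_s$. Distribute the other vertices into classes $V_0,\dots,V_s$ so that every vertex of $V_i$ fits $U_i$, and the typical vertices of $U_i$ go to $V_i$. Then $V_i$ and $U_i$ differ in $o(k)$ vertices. Write $|V_i|=q_ik+c_i$, where $c_i=o(k)$.

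\subsection{Balancing the classes}\label{balance}
For each $i$ with $c_i>0$, choose $c_i$ disjoint copies in $G[V_i]$ of a subtournament of $T$ on $q_i+1$ vertices. If $q_i=1$, these exist by Proposition~\ref{match}(i). Otherwise $i=0$ and $G[V_0]$ is non-extremal, so Proposition~\ref{turan} finds them one at a time. Call these copies, and also the free vertices, \emph{seeds}. Since $|G|=rk$, the number of seeds is
$$h:=\sum_{j:\,c_j<0}|c_j|=o(k).$$
Assign exactly $|c_j|$ seeds to each index $j$ with $c_j<0$.

\begin{claim}\label{extend}
A seed assigned to $j$ can be extended to a copy of $T$ by adding no vertex from its own class (if it has one), $q_j-1$ vertices from $V_j$, and $q_l$ vertices from every other class $V_l$. The new vertices can avoid any given set of size $o(k)$. If $q=2$ and $j=0$, then the new vertex in $V_0$ can be taken from any given subset of $V_0$ of size $(1-o(1))k$.
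\end{claim}
\begin{proof}
We add typical vertices one at a time. When we choose a vertex in $U_l$, the new vertices in other classes exclude $o(k)$ candidates, and each earlier vertex in $U_l$ excludes at most $k$. It therefore suffices to ensure that the seed excludes at most $k$ vertices of $U_l$ at each step, and at most $(1-\beta)k$ when the last vertex in $U_l$ is chosen. Then there are always at least $(\beta-o(1))k$ choices, and both additional assertions follow.

A seed in $V_i$ excludes at most $r\beta k=k/5$ vertices outside $U_i$, as required. So let the seed be a free vertex $x$, which always excludes at most $k$ vertices. Call $U_l$ \emph{out-bad} if $|\Np(x)\cap U_l|>(1-\beta)k$, and define \emph{in-bad} in the same way using $\Nm(x)$. At most one set is out-bad, and at most one is in-bad. No set is both, since $x$ would fit it. As $r\ge3$, the tournament $T$ contains a directed path $abc$. Let $x$ play the role of $b$. If a vertex is needed from an out-bad set, let the last one chosen there play the role of $a$. If a vertex is needed from an in-bad set, let the last one chosen there play the role of $c$. Allocate the other roles arbitrarily. Then $x$ excludes at most $(1-\beta)k$ candidates for the last vertex in each set.
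\end{proof}

Extend the seeds in turn to $h$ disjoint copies of $T$, and delete these copies. No free vertex remains, and $V_i$ loses exactly $q_ih+c_i$ vertices. So the remainder $V_i'$ of $V_i$ has size $q_i(k-h)$. Each remaining vertex is joined to all but at most $(2\beta+o(1))k\le(k-h)/(2r)$ of the vertices in the other classes. By Proposition~\ref{hall}, it now suffices to find a perfect $H$-packing in $G[V_0']$ for some subtournament $H$ of $T$ on $q$ vertices.

This is trivial if $q=1$. If $q\ge3$, then $r\ge4$, so $T$ contains $T_3$ and we can choose $H\ne C_3$; now Theorem~\ref{core} applies. If $q=2$, then Proposition~\ref{match}(ii) applies, and we are done unless $V_0'$, and hence $V_0$, splits.

\subsection{The case when $q=2$ and $V_0$ splits}\label{parity}
Let $X,Y$ be the corresponding partition of $V_0$. Almost all of the non-edges that start in $X$ end in $Y$, and vice versa, so $G[X]$ and $G[Y]$ have $o(k^2)$ non-edges. Every vertex has at least $(1-o(1))k$ outneighbours in $V_0$. After moving $o(k)$ vertices between $X$ and $Y$, we may therefore assume that each vertex of $V_0$ has at least $k/3$ outneighbours on its own side.

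We repeat Section~\ref{balance} so as to make $|X\cap V_0'|$ even. Then $|Y\cap V_0'|$ is even too, and Proposition~\ref{clique} gives the required perfect matching in $G[V_0']$.

If $c_0<0$, some seed is assigned to $0$. Extend this seed last. By Claim~\ref{extend} its one new vertex in $V_0$ can be taken from either $X$ or $Y$, and one of these choices gives the right parity.

If $c_0\ge0$, we may assume that $|Y|\ge k$. Take any $x\in X$. Since $\Np(x)$ contains $x$, it does not contain all of $Y$, so there is an edge $xy$ with $y\in Y$. Choose the seeds and their extensions to avoid $x$ and $y$. If $|X\cap V_0'|$ turns out to be odd, extend $xy$ greedily to a copy of $T$ with one typical vertex from each of $V_1',\dots,V_s'$, and delete this copy as well. This is possible because $x$ and $y$ fit $U_0$. It corrects the parity and keeps the classes in proportion. This proves Lemma~\ref{ext}.\qed

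\section{Proof of Lemma~\ref{cyc}}\label{secC3}
Let $G$ be non-extremal with $|G|=3k$, and suppose that it has no perfect $C_3$-packing. We show that $V(G)$ has a partition $X_1,X_2,X_3$ into sets of size $(1+o(1))k$ such that, with indices modulo $3$,
\begin{equation}\label{structure}
\text{all but $o(k^2)$ non-edges go from some $X_i$ to $X_{i+1}$.}
\end{equation}
We then use this partition to find a perfect packing after all.

\subsection{Finding the partition}
Write $A\approx B$ if $|A\triangle B|=o(k)$, and call $A$ and $B$ \emph{almost disjoint} if $|A\cap B|=o(k)$. A \emph{hole} is a pair $(A,B)$ of sets of size at least $(1-o(1))k$ with $e(A,B)=o(k^2)$. Since $G$ is $k$-dense, both sets then have size $(1+o(1))k$, and
\begin{equation}\label{hole}
\Np(a)\approx B\ \text{ for almost all }a\in A,\qquad \Nm(b)\approx A\ \text{ for almost all }b\in B.
\end{equation}
Consequently, if $(A,B)$ and $(A',B')$ are holes and $A\cap A'$ or $B\cap B'$ has size $\Omega(k)$, then $A\approx A'$ and $B\approx B'$. So two holes either almost coincide or are almost disjoint in both coordinates.

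By Lemma~\ref{absorb}, some two vertices $x,y$ have only $o(k^5)$ $5$-connectors. Let $c(u,z)$ be the number of edges from $N^+(u)\cap N^+(z)$ to $N^-(u)\cap N^-(z)$. Each such edge forms a cyclic triangle with $u$ and also with $z$. A vertex $z$, an edge counted by $c(x,z)$ and an edge counted by $c(y,z)$ make a $5$-connector for $x,y$, apart from $O(k^4)$ choices in which vertices coincide. Hence $\sum_zc(x,z)c(y,z)=o(k^5)$. Interchanging $x$ and $y$ if necessary, we find a set $Z$ of at least $(3/2-o(1))k$ vertices $z$ with $c(x,z)=o(k^2)$.

For $z\in Z$, the sets $A_z:=N^+(x)\cap N^+(z)$ and $B_z:=N^-(x)\cap N^-(z)$ have size at least $k$, so they form a hole. In particular $|A_z|=(1+o(1))k$. The complement of $A_z$ is $\Np(x)\cup\Np(z)$, so these two sets are almost disjoint and have size $(1-o(1))k$. The same holds for inneighbourhoods. Thus $|N^+(x)|,|N^-(x)|=(2+o(1))k$, and
$$\Np(z)\approx N^+(x)\setminus A_z,\qquad \Nm(z)\approx N^-(x)\setminus B_z.$$

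Group together the vertices of $Z$ whose holes almost coincide. There are at most two groups, because all the sets $A_z$ lie in $N^+(x)$. The members $z$ of one group have almost the same set $\Np(z)$, so counting the non-edges that end in this set shows that the group has at most $(1+o(1))k$ members. Hence there are exactly two groups $Z_1$ and $Z_2$, both of size $\Omega(k)$. Let $(A_1,B_1)$ and $(A_2,B_2)$ be representative holes. They are almost disjoint in both coordinates, and so
\begin{equation}\label{groups}
\Np(z)\approx A_{3-i}\quad\text{and}\quad\Nm(z)\approx B_{3-i}\qquad\text{for }z\in Z_i.
\end{equation}

Since $|Z|+|A_1\cup A_2|\ge(7/2-o(1))k$, there are $\Omega(k)$ vertices in $Z\cap(A_1\cup A_2)$. Comparing~\eqref{hole} and~\eqref{groups} at one of them gives $B_j\approx A_i$ for some $i,j$. Here $i\ne j$, as otherwise $A_i$ would be sparse. By symmetry assume that $B_1\approx A_2$, and put $A_3:=B_2$. Then $(A_1,A_2)$ and $(A_2,A_3)$ are holes, and $A_2$ is almost disjoint from both $A_1$ and $A_3$.

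It remains to compare $A_1$ and $A_3$. By~\eqref{groups}, $e(Z_1,A_2)=o(k^2)$. By~\eqref{hole}, only $o(k^2)$ non-edges enter $A_2$ from outside $A_1$. So almost all of $Z_1$ lies in $A_1$. Also by~\eqref{hole}, $G[A_1]$ has $o(k^2)$ non-edges. Hence some $z\in Z_1\cap A_1$ has $\Nm(z)$ almost disjoint from $A_1$, and $\Nm(z)\approx A_3$ by~\eqref{groups}.

So there is a partition $X_1,X_2,X_3$ of $V(G)$ with $X_i\approx A_i$. Apply~\eqref{hole} to the holes $(X_1,X_2)$ and $(X_2,X_3)$. With $o(k^2)$ exceptions, a non-edge starts in $X_1$ if and only if it ends in $X_2$, and starts in $X_2$ if and only if it ends in $X_3$. This proves~\eqref{structure}.

\subsection{Adjusting the class sizes}\label{mod3}
By~\eqref{structure}, almost every vertex of $X_i$ is \emph{typical}: it is joined to almost all of $X_i$, sends edges to almost all of $X_{i-1}$, and receives edges from almost all of $X_{i+1}$. Every vertex of $G$ is joined to at least $k$ others. Move each atypical vertex to a class in which it is joined to at least $k/3$ vertices. Now every vertex is joined to at least $k/4$ vertices of its own class, and hence lies in $\Omega(k^2)$ cyclic triangles there. By Proposition~\ref{clique}, it suffices to make all three class sizes divisible by $3$ by deleting at most three disjoint cyclic triangles.

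Suppose that the sizes are not all congruent modulo $3$. As their sum is $3k$, they are pairwise incongruent. By cyclic symmetry assume that $|X_1|\ge k$. A typical $a\in X_2$ has an inneighbour $b\in X_1$, because $\Nm(a)$ contains $a$ and has size at most $k$. Some vertex $c\in X_1$ joined to $b$ is an outneighbour of $a$. Then $acb$ is a cyclic triangle with two vertices in $X_1$ and one in $X_2$. Reversing directions gives a cyclic triangle with two vertices in $X_1$ and one in $X_3$. Delete the one that meets the class of size congruent to $|X_1|+2$.

We may thus assume that the three sizes are congruent. Deleting at most two cyclic triangles, each with one typical vertex in every class, makes them divisible by $3$. So $G$ has a perfect $C_3$-packing, a contradiction.\qed

\section{Concluding remarks}
The exact degree bound is needed only for the edge seeds in Section~\ref{balance}, the edge $xy$ in Section~\ref{parity} and the edge between $a$ and $b$ in Section~\ref{mod3}. Everything else tolerates an error of $o(n)$ in the degrees.

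Like the original, our proof requires $n$ to be large, and we have not estimated $n_0$. As far as we know, it remains open whether Theorem~\ref{main} holds for every multiple $n$ of $r$, even in the case $T=C_3$ conjectured in~\cite{ckm}.

\begin{thebibliography}{99}
\bibitem{as} N.~Alon and A.~Shapira, Testing subgraphs in directed graphs, \emph{J. Comput. System Sci.} {\bf 69} (2004), 354--382.
\bibitem{cdkwy} Y.~Chang, L.~DeBiasio, H.A.~Kierstead, S.~Wei and J.~Yan, The Hajnal--Szemer\'edi theorem in digraphs revisited, arXiv:2608.12207.
\bibitem{cdkm} A.~Czygrinow, L.~DeBiasio, H.A.~Kierstead and T.~Molla, An extension of the Hajnal--Szemer\'edi theorem to directed graphs, \emph{Combin. Probab. Comput.} {\bf 24} (2015), 754--773.
\bibitem{cdmt} A.~Czygrinow, L.~DeBiasio, T.~Molla and A.~Treglown, Tiling directed graphs with tournaments, \emph{Forum Math. Sigma} {\bf 6} (2018), e2.
\bibitem{ckm} A.~Czygrinow, H.A.~Kierstead and T.~Molla, On directed versions of the Corr\'adi--Hajnal corollary, \emph{European J. Combin.} {\bf 42} (2014), 1--14.
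\bibitem{deb} L.~DeBiasio, A shortcut to the Hajnal--Szemer\'edi theorem, arXiv:2612.15724.
\bibitem{hs} A.~Hajnal and E.~Szemer\'edi, Proof of a conjecture of P.~Erd\H{o}s, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.
\bibitem{km1} P.~Keevash and R.~Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} {\bf 233} (2015), no.~1098.
\bibitem{km2} P.~Keevash and R.~Mycroft, A multipartite Hajnal--Szemer\'edi theorem, \emph{J. Combin. Theory Ser. B} {\bf 114} (2015), 187--236.
\bibitem{kk} H.A.~Kierstead and A.V.~Kostochka, A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring, \emph{Combin. Probab. Comput.} {\bf 17} (2008), 265--270.
\bibitem{kss} J.~Koml\'os, G.N.~S\'ark\"ozy and E.~Szemer\'edi, Proof of the Seymour conjecture for large graphs, \emph{Ann. Comb.} {\bf 2} (1998), 43--60.
\bibitem{lm2} A.~Lo and K.~Markstr\"om, A multipartite version of the Hajnal--Szemer\'edi theorem for graphs and hypergraphs, \emph{Combin. Probab. Comput.} {\bf 22} (2013), 97--111.
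\bibitem{lm} A.~Lo and K.~Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} {\bf 31} (2015), 679--712.
\bibitem{rag} P.~Raghavan, Probabilistic construction of deterministic algorithms: approximating packing integer programs, \emph{J. Comput. System Sci.} {\bf 37} (1988), 130--143.
\bibitem{rrs} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for $3$-uniform hypergraphs, \emph{Combin. Probab. Comput.} {\bf 15} (2006), 229--251.
\bibitem{tre} A.~Treglown, On directed versions of the Hajnal--Szemer\'edi theorem, \emph{Combin. Probab. Comput.} {\bf 24} (2015), 873--928; arXiv:1406.3229.
\bibitem{wang} H.~Wang, Independent directed triangles in a directed graph, \emph{Graphs Combin.} {\bf 16} (2000), 453--462.
\bibitem{young} N.E.~Young, Randomized rounding without solving the linear program, in \emph{Proc. 6th ACM--SIAM Symposium on Discrete Algorithms}, 1995, 170--178.
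\end{thebibliography}
\end{document}
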